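\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Au}{\mathcal{A}_u}
\newcommand{\Ab}{\mathcal{A}_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Norm-attaining holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a quadratic form on a complex Banach space $X$ which is not a uniform limit, on the unit ball, of norm-attaining holomorphic functions. Hence there is no Bishop-Phelps theorem for the ball algebra $\Au(B_X)$, which settles a problem going back to 2004. Every space containing $C[0,1]$ becomes a counterexample after an arbitrarily small change of its norm. For a suitable norm on $C[0,1]$, the norm-attaining functions are even nowhere dense, whatever the range space. For the usual norm of a $C(K)$ space, the scalar-valued ones are dense.
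\end{abstract}

\maketitle

\section{Introduction}

By the Bishop-Phelps theorem \cite{BP}, every continuous linear functional on a Banach space is a limit of functionals which attain their norm. The analogous statement is false for operators (J.~Lindenstrauss \cite{Lin}), for compact operators (M.~Mart\'{\i}n \cite{Mar}), and for multilinear forms and homogeneous polynomials (M.~Acosta, F.~Aguirre and R.~Pay\'a \cite{AAP}, M.~Jim\'enez Sevilla and R.~Pay\'a \cite{JP}, both building on a space used by W.~Gowers \cite{Gow}). Here we deal with the algebra $\Au(B_X)$ of all scalar functions which are uniformly continuous on the closed unit ball $B_X$ of a complex Banach space $X$ and holomorphic in its interior. It carries the supremum norm, and it is the closure of the continuous polynomials. A function $f$ in this algebra \emph{attains its norm} if $|f(x)|=\|f\|$ for some $x\in B_X$.

Are the norm-attaining functions dense in $\Au(B_X)$ for every $X$? The problem originates in the 2004 paper of M.~Acosta, J.~Alaminos, D.~Garc\'{\i}a and M.~Maestre \cite{AAGM}. They proved density when $X$ has the Radon-Nikod\'ym property (see also \cite{CLS}), and they found a polynomial which is not a limit of norm-attaining polynomials of bounded degree. D.~Carando and M.~Mazzitelli \cite{CM} took up the problem again, and showed that the functions which attain their norm in the bidual are dense under suitable hypotheses on $X$. For homogeneous polynomials, this bidual statement has recently been proved for all spaces by J.~Falc\'o \cite{Fal}. The counterexamples in \cite{AAGM,CM} bound the degree of the approximating polynomials, or have an infinite-dimensional range space, or require approximation on a larger ball than the one on which the maximum is attained. To our knowledge, the problem itself has remained open.

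We show that the answer is negative. There is a $2$-homogeneous polynomial of norm one whose distance to the norm-attaining functions is at least $1/2-\eps$, even if these are not required to be uniformly continuous (Theorem~\ref{main}). Every space which contains $C[0,1]$, or contains $c_0$ and a complemented copy of $\ell_2$, is a counterexample after an arbitrarily small perturbation of its norm (Theorem~\ref{renorm}). There is a single domain space for which the norm-attaining holomorphic mappings into any non-zero range space are nowhere dense (Theorem~\ref{nowhere}). In the opposite direction, density holds for all $C(K)$ spaces with the supremum norm (Theorem~\ref{CK}).

Our notation is as follows. Banach spaces are complex and polynomials are continuous. For Banach spaces $X$ and $Y$, we denote by $\Ab(B_X,Y)$ the space of bounded continuous mappings from $B_X$ to $Y$ which are holomorphic in the open ball, with the supremum norm, and by $\Au(B_X,Y)$ the subspace of the uniformly continuous ones. We omit $Y$ when $Y=\C$. Polynomials are scalar-valued unless a range space is mentioned, and their norm is also the supremum on $B_X$. The classical facts about bases and about $C(K)$ spaces which we use can be found in \cite{AK}.

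\section{The results}

Our first theorem solves the problem.

\begin{theorem}\label{main}
For every $\eps>0$ there are a Banach space $Z$ with a shrinking unconditional basis and a $2$-homogeneous polynomial $Q$ on $Z$ with $\|Q\|=1$ such that
$$
\|Q-g\|\geq \frac{1-\eps}{2}
$$
for every norm-attaining $g\in\Ab(B_Z)$. In particular, the norm-attaining functions need not be dense in $\Au(B_Z)$.
\end{theorem}

We start from the idea of \cite[Lemma~2]{Mar}, which has its roots in \cite[Proposition~4]{Lin}. Since the coordinates of a vector of $c_0$ tend to zero, every point of the unit ball of a subspace of $c_0$ can be moved in many directions without leaving the ball. An operator into a strictly convex space which attains its norm at the point has to vanish on those directions. For holomorphic functions, the maximum modulus principle takes the place of strict convexity.

Given $x,y\in B_X$, we say that $y$ is \emph{reachable from} $x$ if $x+\lambda(y-x)\in B_X$ for all $\lambda$ in some neighbourhood of $0$ in $\C$. Every point is reachable from itself.

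\begin{lemma}\label{flat}
If $g\in\Ab(B_X,Y)$ attains its norm at $x$ and $y$ is reachable from $x$, then $\|g(y)\|=\|g\|$.
\end{lemma}

\begin{proof}
The set $D=\{\lambda\in\C\,:\,x+\lambda(y-x)\in B_X\}$ is closed and convex, it contains $1$, and $0$ is an interior point of it. Take $y^*\in B_{Y^*}$ with $y^*(g(x))=\|g\|$ and put
$$
u_r(\lambda)=y^*\bigl(g(rx+r\lambda(y-x))\bigr)\qquad(\lambda\in D,\ 0<r\leq1).
$$
For $r<1$, these functions are holomorphic in the interior of $D$. They are bounded by $\|g\|$ and converge pointwise to $u_1$ as $r\to1$, so $u_1$ is also holomorphic there, by Montel's theorem. Since $|u_1|$ has a maximum at $0$, the function $u_1$ is constant in the interior of $D$ and, by continuity, in $D$. Thus $y^*(g(y))=\|g\|$.
\end{proof}

Let us call a non-zero polynomial $P$ on $X$ \emph{$\eps$-collapsible} if for every $x\in B_X$ there is a point $y$, reachable from $x$, with $|P(y)|\leq\eps\|P\|$. If $P$ is $\eps$-collapsible and $g\in\Ab(B_X)$ attains its norm at $x$, then Lemma~\ref{flat} gives, for such a point $y$,
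$$
\|P\|-\|P-g\|\leq\|g\|=|g(y)|\leq\eps\|P\|+\|P-g\|.
$$
Therefore,
\begin{equation}\label{distance}
\|P-g\|\geq\frac{1-\eps}{2}\,\|P\|\qquad\text{for every norm-attaining }g\in\Ab(B_X).
\end{equation}

The construction of a collapsible polynomial meets a difficulty which is absent for operators and for polynomials of bounded degree, where a flat disc of any size is enough. We need $P$ to change by a fixed amount on a flat piece of the ball through $x$. But if $|P(x)|$ is close to $\|P\|$, Schwarz's lemma makes $P$ almost constant on every round disc in $B_X$ centred at $x$. So we will use flat pieces which are long and thin. Their length will come from real segments in a certain sphere, and their width from a small polydisc added to the ball. A condition of $c_0$ type will guarantee that no point exhausts all of this width.

Fix $0<\sigma\leq1/10$. Split $\N$ into consecutive finite intervals $I_1,I_2,\dots$ whose cardinalities $N_k$ satisfy $\sum_k4/N_k\leq\sigma^2$, and put $\delta_n=1/N_k$ for $n\in I_k$. Then $\sum_n(2\delta_n)^2\leq\sigma^2$. Let $H=L_2(m)$ for some measure $m$, and let $(e_n)$ be an orthonormal sequence of \emph{real-valued} functions in $H$. For $u\in H$, write
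$$
q(u)=\int u^2\,dm,\qquad \nu_k(u)=\sum_{n\in I_k}|\langle u,e_n\rangle|\quad(k\in\N).
$$
Since $2\|\re(\theta u)\|_2^2=\|u\|_2^2+\re(\theta^2q(u))$ when $|\theta|=1$, we have
$$
T:=\bigl\{u\in H\,:\,\|u\|_2^2+|q(u)|\leq2\bigr\}
=\bigl\{u\in H\,:\,\|\re(\theta u)\|_2\leq1\ \text{whenever }|\theta|=1\bigr\}.
$$
This is the unit ball of the Taylor complexification of a real Hilbert space, known in finite dimensions as the minimal ball \cite{HP}. It is closed and absolutely convex, $B_H\subseteq T\subseteq\sqrt2B_H$, and $|q|\leq1$ on $T$. Next, put
$$
\Delta=\Bigl\{\sum\nolimits_n d_ne_n\,:\,|d_n|\leq2\delta_n\ \text{for every }n\Bigr\},\qquad W=T+\Delta.
$$
The set $\Delta$ is compact, absolutely convex and contained in $\sigma B_H$. Hence $W$ is closed and absolutely convex, and $B_H\subseteq W\subseteq2B_H$.

\begin{lemma}\label{thin}
Let $u\in W$ and $n\in\N$ satisfy $|\langle u,e_n\rangle|\leq\delta_n$. Then $u+\lambda e_n\in W$ whenever $|\lambda|\leq\delta_n$, and there is $\tau\in\C$ with $|\tau|\leq1$ such that
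$$
u+\tau e_n\in W\qquad\text{and}\qquad|q(u+\tau e_n)|\leq3\sigma.
$$
\end{lemma}

\begin{proof}
Write $u=v_0+d_0$ with $v_0\in T$ and $d_0\in\Delta$, and put
$$
v=v_0-\langle v_0,e_n\rangle e_n,\qquad d=u-v.
$$
As $e_n$ is real-valued, the orthogonal projection onto $e_n^\perp$ commutes with taking real parts, so $v\in T$. The vector $d$ differs from $d_0$ only in its $n$-th coefficient, which is $\langle u,e_n\rangle$. Thus $d+\lambda e_n\in\Delta$ for $|\lambda|\leq\delta_n$, and the first assertion follows.

Choose $\tau$ with $\tau^2=-q(v)$, so that $|\tau|\leq1$, and let $w=v+\tau e_n$. From $\int ve_n\,dm=0$ we get
$$
q(w)=q(v)+\tau^2=0,\qquad\|w\|_2^2=\|v\|_2^2+|q(v)|\leq2.
$$
Hence $w\in T$ and $u+\tau e_n=w+d\in W$. Moreover,
$$
|q(w+d)|\leq2\|w\|_2\|d\|_2+\|d\|_2^2\leq2\sqrt2\,\sigma+\sigma^2\leq3\sigma.\qedhere
$$
\end{proof}

Now take $H=\ell_2$ with its unit vector basis $(e_n)$, and define
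$$
Z_1=\bigl\{x\in\ell_2\,:\,\lim\nolimits_k\nu_k(x)=0\bigr\},\qquad
B_{Z_1}=\bigl\{x\in Z_1\cap W\,:\,\sup\nolimits_k\nu_k(x)\leq2\bigr\}.
$$
Let $G$ be the $c_0$-sum of the spaces $\ell_1^{N_k}$. The map $x\longmapsto\bigl(x,(\langle x,e_n\rangle)_n\bigr)$ identifies $Z_1$ with a closed subspace of $\ell_2\oplus_\infty G$, in which $B_{Z_1}$ is a closed, bounded, absolutely convex neighbourhood of $0$. So $Z_1$ is a Banach space with closed unit ball $B_{Z_1}$. We state its main property in a form which is stable under perturbations, as this will be needed later.

\begin{lemma}\label{Z1}
Let $Z=Z_1$. For every $x\in B_Z$ there is $k\in\N$ with the following property: if $z\in B_Z$ and $\|z-x\|\leq1/6$, then there are $n\in I_k$ and $\tau\in\C$ with $|\tau|\leq1$ such that
\begin{equation}\label{moves}
z+\lambda e_n\in B_Z\ \ (|\lambda|\leq\delta_n),\qquad z+\tau e_n\in B_Z,\qquad|q(z+\tau e_n)|\leq3\sigma.
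\end{equation}
\end{lemma}

\begin{proof}
Take any $k$ with $\nu_k(x)\leq1/2$. Since $\nu_k\leq2\|\cdot\|$, we have $\nu_k(z)\leq1$, so $|\langle z,e_n\rangle|\leq1/N_k=\delta_n$ for some $n\in I_k$. If $|\lambda|\leq1$, then $\nu_k(z+\lambda e_n)\leq2$, and $\nu_j(z+\lambda e_n)=\nu_j(z)\leq2$ for $j\neq k$. The rest is given by Lemma~\ref{thin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $Z=Z_1$ with $3\sigma\leq\eps$. The sequence $(e_n)$ is an unconditional basis of $Z$, as one sees from the equivalent norm $\max\{\|x\|_2,\sup_k\nu_k(x)\}$. It is shrinking by James' theorem, since $\ell_2\oplus_\infty G$, and therefore $Z$, has separable dual. The polynomial $q(x)=\sum_nx(n)^2$ is continuous on $Z$, and $\|q\|\geq q(e_1)=1$. By Lemma~\ref{Z1} with $z=x$, it is $\eps$-collapsible. It remains to apply \eqref{distance} to $Q=q/\|q\|$.
\end{proof}

In particular, $Q$ is not a limit of norm-attaining polynomials of any degrees, so no bound on the degree, as in the example of \cite{AAGM}, is needed.

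We turn to the question of which spaces can serve as the domain. Up to a small change of the norm, many classical ones can.

\begin{theorem}\label{renorm}
Let $\eps>0$ and let $X$ be a Banach space which contains either
\begin{itemize}
\item[(a)] an isomorphic copy of $C[0,1]$, or
\item[(b)] an isomorphic copy of $c_0$ and a complemented isomorphic copy of $\ell_2$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] For some equivalent norm on $X$, there is an $\eps$-collapsible $2$-homogeneous polynomial.
\item[(ii)] For some norm $\|\cdot\|'$ on $X$ with $\|\cdot\|\leq\|\cdot\|'\leq(1+\eps)\|\cdot\|$, there is an $\eps$-collapsible homogeneous polynomial.
\end{itemize}
If $\eps<1$, the norm-attaining functions are not dense in $\Au(B_X)$ for either of these norms.
\end{theorem}

Case (b) will be obtained from $Z_1$. For case (a) we need a variant of $Z_1$ whose polynomial extends to every larger space. Let $\Omega=\{-1,1\}^{\N}$, let $m$ be its Haar probability, and let $(r_n)$ be the coordinate functions. There are countably many clopen subsets of $\Omega$, and each of them depends on finitely many coordinates. So we can choose clopen sets $A_k$ with $m(A_k)\geq1/4$ in such a way that $A_k$ depends only on the coordinates preceding $I_k$, and every clopen set of measure at least $1/4$ occurs infinitely often in the sequence $(A_k)$. Put
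$$
e_n=m(A_k)^{-1/2}\,\mathbf{1}_{A_k}\,r_n\qquad(n\in I_k,\ k\in\N).
$$
These functions are continuous, real-valued and bounded by $2$. They are normalized martingale differences, hence orthonormal in $H=L_2(m)$. With the corresponding $q$, $\nu_k$ and $W$, define
\begin{align*}
Z_2&=\bigl\{x\in C(\Omega)\,:\,\lim\nolimits_k\nu_k(x)=0\bigr\},\\
B_{Z_2}&=\bigl\{x\in Z_2\cap W\,:\,\sup\nolimits_k\nu_k(x)\leq2,\ \|x\|_\infty\leq6\bigr\}.
\end{align*}
As before, $Z_2$ is a Banach space, isomorphic to a closed subspace of $C(\Omega)\oplus_\infty G$. In particular, it is separable.

\begin{lemma}\label{Z2}
The conclusion of Lemma~\ref{Z1} also holds for $Z=Z_2$.
\end{lemma}

\begin{proof}
If $x\in B_Z$, then $\|x\|_2\leq2$, so the open set $\{|x|<3\}$ has measure at least $5/9$. It therefore contains a clopen set of measure at least $1/4$. Hence there is $k$ such that $|x|<3$ on $A_k$ and $\nu_k(x)\leq1/2$. Let $z\in B_Z$ with $\|z-x\|\leq1/6$. Then $\|z-x\|_\infty\leq1$, so $|z|\leq4$ on $A_k$. For $n\in I_k$, the function $e_n$ vanishes outside $A_k$, and so $\|z+\lambda e_n\|_\infty\leq6$ whenever $|\lambda|\leq1$. The other conditions are obtained as in the proof of Lemma~\ref{Z1}.
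\end{proof}

\begin{proof}[Proof of Theorem~\ref{renorm}]
(i). Fix $0<\sigma\leq1/10$ with $8\sigma\leq\eps$. We first find $Z\in\{Z_1,Z_2\}$, an isomorphic embedding $U:Z\longrightarrow X$ and a bounded operator $J:X\longrightarrow H$ such that $JUz=z$ for every $z\in Z$.

In case (a), take $Z=Z_2$. It embeds into $C[0,1]$ by the Banach-Mazur theorem, and this gives $U$. Since $L_\infty(m)$ is injective, the operator $U^{-1}:U(Z)\longrightarrow L_\infty(m)$ extends to $X$. We obtain $J$ by composing the extension with the inclusion of $L_\infty(m)$ into $L_2(m)$.

In case (b), take $Z=Z_1$ and write, up to isomorphism, $X=\ell_2\oplus V$. Every operator from $c_0$ to $\ell_2$ is compact, so the projection onto $V$ is an isomorphism on a tail of the given copy of $c_0$. Thus $V$ contains $c_0$, and hence also $G$, which is a $c_0$-sum of finite-dimensional spaces. The embedding of $Z_1$ into $\ell_2\oplus G$ gives $U$, and $J$ is the projection onto $\ell_2$.

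Multiplying the norm of $X$ by a constant, we may assume that $\|z\|\leq\|Uz\|$ for every $z\in Z$. Choose $0<\eta\leq1/18$ with $\eta\|J\|\leq\sigma$. The set
$$
B=\overline{U(B_Z)+\eta B_X}
$$
is the closed unit ball of an equivalent norm on $X$. The polynomial $Q=q\circ J$ satisfies $\sup_B|Q|\geq Q(Ue_1)=1$.

Let $x\in B$, and write $x=\lim_j(Uz_j+b_j)$ with $z_j\in B_Z$ and $\|b_j\|\leq\eta$. After discarding finitely many terms, we have $\|z_j-z_1\|\leq3\eta\leq1/6$ for every $j$. Apply Lemma~\ref{Z1} or Lemma~\ref{Z2} at the point $z_1$. We get one $k$ and, for every $j$, an index $n_j\in I_k$ and a scalar $\tau_j$ with $|\tau_j|\leq1$ which satisfy \eqref{moves} for $z=z_j$. Passing to a subsequence, we may assume that $n_j=n$ for every $j$ and that $\tau_j\to\tau$. In the limit,
$$
x+\lambda Ue_n\in B\quad(|\lambda|\leq\delta_n),\qquad y:=x+\tau Ue_n\in B,
$$
so $y$ is reachable from $x$ in $B$. Since $\|z_j+\tau_je_n\|_2\leq2$ and $\|Jb_j\|_2\leq\sigma$,
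$$
|Q(y)|=\lim_j|q(z_j+\tau_je_n+Jb_j)|\leq3\sigma+4\sigma+\sigma^2\leq\eps.
$$
Hence $Q$ is $\eps$-collapsible for the new norm.

(ii). We return to the original norm of $X$. Take $e\in X$ and $\varphi\in X^*$ with $\|e\|=\|\varphi\|=\varphi(e)=1$. Put $E=\ker\varphi$ and $\pi x=x-\varphi(x)e$ for $x\in X$. The space $E$ satisfies the same hypothesis as $X$, because $C[0,1]$ and $\ell_2\oplus V$ are isomorphic to their closed hyperplanes. By (i), there are an equivalent norm $\|\cdot\|_E$ on $E$ and a $2$-homogeneous polynomial $Q$ on $E$ which is $\eps$-collapsible for it. Let $\eta=\eps/2$. After rescaling, we may assume that $\|\pi x\|_E\leq\eta\|x\|$ for every $x\in X$, and that $\sup_{B_E}|Q|=1$, where $B_E$ is the unit ball of $\|\cdot\|_E$. Put $\psi=(1+\eta)\varphi$ and
$$
\|x\|'=\max\bigl\{\|x\|,\ |\psi(x)|+\|\pi x\|_E\bigr\}\qquad(x\in X).
$$
Then $\|x\|\leq\|x\|'\leq(1+\eps)\|x\|$. Let $B'$ be the unit ball of this norm.

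Choose $0<s_0<1$ such that $\|w\|\leq\eta/(1+\eta)$ for every $w\in s_0B_E$. Then
\begin{equation}\label{cone}
\frac{t}{1+\eta}\,e+sB_E\subseteq B'\qquad\text{whenever }0<s\leq s_0\text{ and }|t|\leq1-s.
\end{equation}
Fix an integer $p\geq\max\{2,1/s_0\}$ so large that $(1-s_0)^p\leq\eps/(4p^2)$, and let
$$
P(x)=\psi(x)^p\,Q(\pi x)\quad(x\in X),\qquad M=\sup\nolimits_{B'}|P|.
$$
For $s$ and $t$ as in \eqref{cone} we have $M\geq|t|^ps^2$. The choice $s=1/p$, $t=1-1/p$ gives $M\geq1/(4p^2)$.

Let $x\in B'$, and put $s=\|\pi x\|_E$ and $t=\psi(x)$, so that $|t|\leq1-s$. If $s=0$, then $P(x)=0$. If $s>s_0$, then $|P(x)|\leq(1-s_0)^p\leq\eps M$. In both cases we take $y=x$. If $0<s\leq s_0$, choose $w\in B_E$ reachable from $\pi x/s$ with $|Q(w)|\leq\eps$. By \eqref{cone}, the point $y=\varphi(x)e+sw$ is reachable from $x$ in $B'$, and $|P(y)|\leq\eps|t|^ps^2\leq\eps M$. So $P$ is $\eps$-collapsible for $\|\cdot\|'$.

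The last assertion of the theorem follows from \eqref{distance}.
\end{proof}

Case (a) includes $C(K)$ for every non-scattered compact space $K$, the spaces $\ell_\infty$ and $L_\infty[0,1]$, the disc algebra and $H^\infty$. Case (b) includes $c_0\oplus\ell_2$ and the space of compact operators on $\ell_2$. It also provides a partial converse to the theorem of \cite{AAGM} that the norm-attaining functions are dense in $\Au(B_X)$ whenever $X$ has the Radon-Nikod\'ym property.

\begin{corollary}
Let $X$ be a Banach space with an unconditional basis which contains a complemented copy of $\ell_2$. Then $X$ has the Radon-Nikod\'ym property if and only if the norm-attaining functions are dense in $\Au(B_X)$ for every equivalent norm on $X$.
\end{corollary}

\begin{proof}
One implication is the theorem just quoted. If $X$ fails the Radon-Nikod\'ym property, then it is not isomorphic to a separable dual, so its basis is not boundedly complete. By James' theorem, $X$ contains $c_0$, and Theorem~\ref{renorm} applies.
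\end{proof}

In the linear theory there are range spaces, such as $\C$ and $c_0$, for which the norm-attaining operators are dense whatever the domain \cite{Lin}. The next theorem shows that no non-zero range space behaves in this way for holomorphic mappings. It also shows that density can fail near every function.

\begin{theorem}\label{nowhere}
There is a Banach space $X$ with the following property. For every Banach space $Y\neq\{0\}$, every $f\in\Ab(B_X,Y)$ and every $r>0$, there is a $2$-homogeneous polynomial $P:X\longrightarrow Y$ with $\|P\|=r$ such that
$$
\|f+P-g\|\geq r/3\qquad\text{for every norm-attaining }g\in\Ab(B_X,Y).
$$
In particular, the norm-attaining mappings are nowhere dense in $\Au(B_X,Y)$ and in $\Ab(B_X,Y)$. One can choose $X$ isomorphic to $C[0,1]$, or else with a shrinking unconditional basis.
\end{theorem}

\begin{proof}
Let $E$ be a Banach space with a $\frac19$-collapsible $2$-homogeneous polynomial $Q$ of norm one, and let $X=c_0(E)$. If $E=Z_1$, then $X$ has a shrinking unconditional basis. If $E$ is a renorming of $C[0,1]$ given by Theorem~\ref{renorm}, then $X$ is isomorphic to $C[0,1]$ by Milutin's theorem.

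Choose a finitely supported $x\in X$ with $\|x\|<1$ and $\|f(x)\|\geq\|f\|-r/9$. Choose also $j$ with $x(j)=0$, and $w\in E$ with $\|w\|<1$ and $|Q(w)|\geq8/9$. Let $x_\lambda$ be the vector obtained from $x$ by putting $\lambda w$ in the $j$-th coordinate. By the maximum principle, there is $\lambda$ with $|\lambda|=1$ and $\|f(x_\lambda)\|\geq\|f(x)\|$. Take a norm-one vector $y_0\in Y$ such that $f(x_\lambda)$ is a non-negative multiple of $Q(\lambda w)y_0$, and define
$$
P(z)=r\,Q(z(j))\,y_0\qquad(z\in X).
$$
Then $\|P\|=r$ and
$$
\|f+P\|\geq\|f(x_\lambda)\|+r|Q(w)|\geq\|f\|+7r/9.
$$

Suppose that $g$ attains its norm at $z$, and put $\rho=\|f+P-g\|$. Changing only the $j$-th coordinate of $z$, we find a point $y$ reachable from $z$ with $|Q(y(j))|\leq1/9$. By Lemma~\ref{flat},
$$
\|f\|+7r/9-\rho\leq\|g\|=\|g(y)\|\leq\|f\|+r/9+\rho,
$$
so $\rho\geq r/3$.
\end{proof}

We close with a positive result and a question. The renormings of $C[0,1]$ in Theorems \ref{renorm} and \ref{nowhere} cannot be dispensed with. For scattered compact spaces, results of the following kind appear in \cite{AAGM,CGKM}.

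\begin{theorem}\label{CK}
Let $K$ be a compact Hausdorff space and let $C(K)$ have the supremum norm. Then the norm-attaining functions are dense in $\Au(B_{C(K)})$.
\end{theorem}

The proof uses a continuity property of polynomials. For sequences, it follows from A.~Pe{\l}czy\'nski's theorem that polynomials on $C(K)$ are weakly sequentially continuous \cite{Pel}, but we need it for nets. By a probability we mean a regular Borel probability measure.

\begin{lemma}\label{nets}
Let $(k_\alpha)$ be a bounded net in $C(K)$ such that $\int|k_\alpha|\,d\mu\to0$ for every probability $\mu$ on $K$. Then $P(k_\alpha)\to P(0)$ for every polynomial $P$ on $C(K)$.
\end{lemma}

\begin{proof}
We use induction on the degree $p$ of $P$. For $p\leq1$, the Riesz representation theorem gives the result. Let $p\geq2$. We may assume that $P$ is $p$-homogeneous and that $\|k_\alpha\|\leq1$ for every $\alpha$. Fix $h\in B_{C(K)}$. By Cauchy's estimate for the coefficient of $\lambda^p$, there is $\lambda_\alpha$ of modulus one such that
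$$
v_\alpha=-\tfrac12h|k_\alpha|+\tfrac18\lambda_\alpha k_\alpha
\qquad\text{satisfies}\qquad|P(v_\alpha)|\geq8^{-p}|P(k_\alpha)|.
$$
If $|t|\leq\pi/3$, then $|1-\frac12e^{it}|\leq\sqrt3/2\leq7/8$, and so, pointwise on $K$,
$$
|h+e^{it}v_\alpha|\leq(1-|k_\alpha|)+\bigl|1-\tfrac12e^{it}\bigr|\,|k_\alpha|+\tfrac18|k_\alpha|\leq1.
$$
As $t$ runs over $[-\pi/3,\pi/3]$, the number $pt$ covers an interval of length at least $4\pi/3$. Hence there is $t_\alpha\in[-\pi/3,\pi/3]$ for which $e^{ipt_\alpha}P(v_\alpha)$ and $P(h)$ form an angle of at most $\pi/3$, or one of them is zero. With $w_\alpha=e^{it_\alpha}v_\alpha$, we get
$$
|P(h)+P(w_\alpha)|\geq|P(h)|+\tfrac12\,8^{-p}|P(k_\alpha)|.
$$
The polynomial $w\longmapsto P(h+w)-P(h)-P(w)$ has degree less than $p$ and vanishes at $0$. Since $|w_\alpha|\leq|k_\alpha|$, it tends to $0$ along $(w_\alpha)$ by the induction hypothesis. As $\|h+w_\alpha\|\leq1$, it follows that
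$$
\|P\|\geq|P(h)|+\tfrac12\,8^{-p}\limsup\nolimits_\alpha|P(k_\alpha)|.
$$
Taking the supremum over $h$, we conclude that $P(k_\alpha)\to0$.
\end{proof}

Two known devices complete the argument: the M\"obius transformations of L.~Harris \cite{Har}, and a version of the Urysohn-type lemma of B.~Cascales, A.~Guirao and V.~Kadets \cite{CGK}.

\begin{proof}[Proof of Theorem~\ref{CK}]
Write $B=B_{C(K)}$. It is enough to approximate a polynomial $f$ with $\|f\|=1$. Fix $0<\eps<1$ and take $x_0$ with $\|x_0\|<1$ and $|f(x_0)|>1-\eps$. The $C(K)$-valued map
$$
\lambda\longmapsto\frac{x_0+\lambda}{1+\lambda\overline{x_0}}
$$
is holomorphic in a neighbourhood of the closed unit disc. It sends $0$ to $x_0$, and the points of the unit circle to functions of constant modulus one. By the maximum principle, there is $u\in C(K)$ with $|u|\equiv1$ and $|f(u)|>1-\eps$. Put $\zeta=f(u)/|f(u)|$.

There are a probability $\mu$ and $\eta>0$ such that $|f(x)-f(u)|<\eps$ for every $x\in B$ with $\int|x-u|\,d\mu<\eta$. Indeed, otherwise, using averages of finitely many probabilities, we would get a net contradicting Lemma~\ref{nets} for the polynomial $f(u+\cdot)$. Let $\varphi(x)=\int\overline{u}x\,d\mu$, so that $\|\varphi\|=\varphi(u)=1$. For $x\in B$,
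$$
\Bigl(\int|x-u|\,d\mu\Bigr)^2\leq\int|x-u|^2\,d\mu\leq2-2\re\varphi(x).
$$
Hence
\begin{equation}\label{slice}
|f(x)-\zeta|<2\eps\qquad\text{if }x\in B\text{ and }|1-\varphi(x)|<\eta^2/2.
\end{equation}

For $\rho>0$, consider the function
$$
b(z)=\Bigl(\frac{1-z}{1-z+\rho}\Bigr)^{\eps/2}\qquad(|z|\leq1),
$$
defined with the principal branch. For $z\neq1$, the fraction has positive real part and modulus at most one. So $b$ belongs to the disc algebra, $b(1)=0$, $|b|\leq1$, and $|\arg b(z)|\leq\eps$ for $z\neq1$. It follows that
\begin{equation}\label{stolz}
|1-b|\leq1-|b|+\bigl||b|-b\bigr|\leq1-(1-\eps)|b|.
\end{equation}
We fix $\rho$ so small that $|1-b(z)|\leq\eps$ whenever $|1-z|\geq\eta^2/2$. Put $\beta=b\circ\varphi$ and
$$
g=(1-\beta)\zeta+(1-\eps)\beta f\in\Au(B).
$$
By \eqref{stolz}, $\|g\|\leq1$. Since $g(u)=\zeta$, the function $g$ attains its norm. Finally,
$$
g-f=(1-\beta)(\zeta-f)-\eps\beta f.
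$$
The first term has modulus at most $2\eps$ on $B$: where $|1-\varphi|<\eta^2/2$, by \eqref{slice} and \eqref{stolz}, and elsewhere by the choice of $\rho$. Thus $\|g-f\|\leq3\eps$.
\end{proof}

By Pe{\l}czy\'nski's theorem, the polynomials which Theorem~\ref{renorm} produces on $C[0,1]$ are weakly sequentially continuous. For the stronger condition of weak uniform continuity on the ball, density is proved in \cite{AAGM} under an approximation hypothesis on the space. Our construction does not decide whether such a hypothesis is needed.

\begin{question}
Let $X$ be a Banach space and let $f\in\Au(B_X)$ be weakly uniformly continuous on $B_X$. Is $f$ a limit of norm-attaining functions of $\Au(B_X)$? In particular, are the norm-attaining functions dense in $\Au(B_X)$ whenever $X$ is isomorphic to $c_0$?
\end{question}

\end{document}
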